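# Higher Gaussian maps of general curves via one node on an abelian surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rios Ortiz proved that for $k\ge2$ the $k$-th Gaussian map of a general curve of genus $g>4(k+2)^2+2$ is surjective. His proof uses the hyperkähler geometry of the Hilbert square of a K3 surface. We give a short proof that uses only Kawamata–Viehweg vanishing, the base-point-free pencil trick and the residue theorem. It works in the larger range $g>2(k+3)^2$.

## 1. Introduction

We work over $\mathbb C$. Let $C$ be a smooth projective curve of genus $g\ge 2$ with canonical bundle $K$. Its $k$-th Gaussian map
$$\gamma^k_C: H^0\big(C\times C,\,(K\boxtimes K)(-k\Delta_C)\big)\longrightarrow H^0(C,K^{k+2})$$
sends a section vanishing to order $k$ along the diagonal to its term of order $k$.

**Known results.** For a general curve, $\gamma^1_C$ is surjective if $g=10$ or $g\ge12$ (Ciliberto–Harris–Miranda [CHM]), and $\gamma^2_C$ is surjective if $g\ge18$ (Calabri–Ciliberto–Miranda [CCM]). The latter authors asked about higher $k$. The answer for large genus is the following theorem.

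> **Theorem** (Rios Ortiz [RO, Theorem D]). If $k\ge2$ and $g>4(k+2)^2+2$, then $\gamma^k_C$ is surjective for a general curve $C$ of genus $g$.

Faro, Frediani and Lacopo [FFL] gave another proof, using curves on a product of two curves, and also treated curves on Enriques surfaces. Their results cover an infinite set of genera, all larger than $6k^2$, and so do not recover the whole theorem.

**What is new.** We prove the following.

> **Theorem 1.** Let $k\ge0$ and $g>2(k+3)^2$. Let $A$ be an abelian surface whose Néron–Severi group is generated by an ample line bundle $L$ with $L\cdot L=2g$.
>
> 1. The system $|L|$ contains an irreducible curve whose only singularity is one node. The normalization $C$ of any such curve has genus $g$, and $\gamma_C^0,\dots,\gamma_C^k$ are all surjective.
> 2. The maps $\gamma^0,\dots,\gamma^k$ are all surjective for a general curve of genus $g$.

Such a pair $(A,L)$ exists for every $g$: take a very general polarized abelian surface of type $(1,g)$ [BL]. Since
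$$4(k+2)^2+2=2(k+3)^2+2k(k+2),$$
Theorem 1 contains the theorem of Rios Ortiz and halves the leading coefficient of the bound.

The proof in [RO] passes through K3 surfaces and their Hilbert squares. It uses the Bayer–Macrì description of the nef cone, Verbitsky's vanishing theorem, Matsushita's theorem on Lagrangian fibrations, a positivity bound of Gounelas–Ottem, and Kobayashi's theorem on symmetric tensors. None of these is needed here. We neither use nor reprove the results of [RO] about K3 surfaces themselves.

**The idea.** An abelian surface has trivial cotangent bundle, so twisted symmetric differentials on it are easy to handle. Smooth curves on it cannot serve, because their second Gaussian map is never surjective (Colombo–Frediani–Pareschi [CFP]). However, the pencil trick shows that for all $k$ at once, only a single cubic differential is missing. One node supplies it: near the node it is $x\,dy-y\,dx$.

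**Credit for ideas.** Restricting Gaussian maps from a surface, and applying vanishing on the blown-up diagonal, are standard methods. For $k=1$ they were applied to nodal plane curves by Ciliberto–Lopez–Miranda [CLM], and to one-nodal curves on K3 surfaces by Sernesi [Se]. Lemma 2 is Steffens's bound on Seshadri constants [St]; we include its proof. Moving positivity from a point to the diagonal by the difference map follows Lazarsfeld–Pareschi–Popa [LPP]. Alvarado [Al] related Seshadri constants to the higher Gaussian maps of an abelian variety itself.

**Standard facts.** We use Kawamata–Viehweg vanishing [La, Theorem 4.3.1] in the following form.

> **(KV)** If $f:Y\to X$ is a morphism of smooth projective varieties and $N$ is a nef and big divisor on $Y$, then $H^1(X,f_*\mathcal O_Y(K_Y+N))=0$.

Indeed, by the Leray spectral sequence this group injects into $H^1(Y,K_Y+N)=0$. If $f$ is the blow-up of a smooth centre $Z$ of codimension two, with exceptional divisor $E$, then $K_Y=f^*K_X+E$ and $f_*\mathcal O_Y(-jE)=I_Z^j$ for $j\ge0$. We use analytic local coordinates freely.

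From now on $k,g,A,L$ are as in Theorem 1. We write $\mathfrak m_a$ for the ideal sheaf of a point $a\in A$, and $\mathfrak m=\mathfrak m_0$.

## 2. The nodal curve

**Lemma 2.** Let $\pi:S\to A$ be the blow-up of a point, with exceptional curve $E$. If $s$ is a positive integer with $s^2<2g$, then $\pi^*L-sE$ is nef and big.

In particular this holds for $1\le s\le 2k+6$.

*Proof.* The class has positive square and positive degree on $E$. Suppose it has negative degree on the strict transform $\Gamma'$ of an irreducible curve $\Gamma\subset A$. Write $\Gamma\equiv tL$ with $t$ a positive integer, and let $\mu$ be the multiplicity of $\Gamma$ at the point. Then $s\mu>2gt>s^2t$, so $\mu-1\ge st$. Hence
$$\mu(\mu-1)\ge s\mu t>2gt^2=\Gamma\cdot\Gamma .$$
Thus $2p_a(\Gamma')-2=\Gamma\cdot\Gamma-\mu(\mu-1)<0$, and $\Gamma$ is rational. But an abelian surface contains no rational curve. ∎

We claim that
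$$H^1(A,\mathfrak m_a\mathfrak m^2\otimes L)=0\quad\text{for every }a\in A. \tag{1}$$
For $a=0$, apply (KV) to $\pi^*L-4E$. For $a\neq0$, blow up $0$ and $a$, and apply (KV) to
$$L-3E_0-2E_a=\tfrac35(L-5E_0)+\tfrac25(L-5E_a).$$

By (1), the sheaf $\mathfrak m^2\otimes L$ is globally generated. So a general section has a nondegenerate quadratic term at $0$, and by Bertini's theorem its zero curve is smooth elsewhere. Every member of $|L|$ is reduced and irreducible, because $L$ generates the Néron–Severi group. Its arithmetic genus is $g+1$. Therefore one-nodal members exist, and their normalizations have genus $g$.

## 3. Pluricanonical forms on the normalization

Fix any one-nodal curve $\{h=0\}\in|L|$. After translating the curve and $L$, we may assume that the node is $0$. Let $\nu:C\to A$ be the normalization map, and let $p,q\in C$ be the points over the node.

Choose linear coordinates $x,y$ on the universal cover of $A$ so that the branch at $p$ is tangent to the $x$-axis and the branch at $q$ is tangent to the $y$-axis. Trivialize $L$ near $0$ so that $h\equiv xy \pmod{\mathfrak m^3}$. Adjunction gives an isomorphism
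$$\nu^*L(-p-q)\cong K,$$
which near $p$ and $q$ is
$$u\longmapsto u\,\omega,\qquad \omega=\frac{dx}{h_y}=-\frac{dy}{h_x}. \tag{2}$$

Let $V=H^0(A,\Omega^1_A)=\langle dx,dy\rangle$. An element $\sigma\in \operatorname{Sym}^jV\otimes H^0(L^2)$ pulls back to a meromorphic section $\sigma|_C$ of $K^{j+2}$, holomorphic away from $p$ and $q$.

By (1) with $a=0$, there are sections $u,v\in H^0(L)$ with $u\equiv x$ and $v\equiv y \pmod{\mathfrak m^2}$. Put
$$\theta=u\,dv-v\,du=P\,dx+Q\,dy,\qquad P,Q\in H^0(L^2).$$
Then
$$P\equiv-y,\qquad Q\equiv x\pmod{\mathfrak m^2}. \tag{3}$$
The sections $u,v$ restrict to holomorphic $1$-forms on $C$, and $\theta|_C$ is their Wronskian. So $\theta|_C\in H^0(K^3)$. Define
$$T_k=\operatorname{Sym}^kV\otimes H^0(\mathfrak m^2\otimes L^2)\;+\;\operatorname{Sym}^{k-1}V\cdot\theta\ \subset\ \operatorname{Sym}^kV\otimes H^0(L^2),$$
where the second summand is omitted if $k=0$.

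**Proposition 3.** Restriction to $C$ maps $T_k$ onto $H^0(K^{k+2})$.

*Proof.* **The case $k=0$.** There is an exact sequence
$$0\to L\xrightarrow{\ h\ }\mathfrak m^2\otimes L^2\to\nu_*K^2\to0 .$$
To check this at the node, take local coordinates $z,w$ with $h=zw$. Then $\mathfrak m^2/(h)=z^2\mathbb C\{z\}\oplus w^2\mathbb C\{w\}$, as required. Since $H^1(A,L)=0$, the space $T_0$ maps onto $H^0(K^2)$.

**Reduction to $k=1$.** As $\nu$ is an immersion, the forms $\alpha=\nu^*dx$ and $\beta=\nu^*dy$ have no common zero. They give exact sequences
$$0\to K^{n-1}\to V\otimes K^n\to K^{n+1}\to0 .$$
Hence $V\cdot H^0(K^n)$ has codimension at most $h^1(K^{n-1})$ in $H^0(K^{n+1})$. This number is $1$ for $n=2$ and $0$ for $n\ge3$. In particular,
$$H^0(K^{k+2})=\operatorname{Sym}^{k-1}V\cdot H^0(K^3)\qquad(k\ge1).$$
Since $T_k=\operatorname{Sym}^{k-1}V\cdot T_1$, it suffices to treat $k=1$.

**The case $k=1$.** The subspace $V\cdot H^0(K^2)$ lies in the image of $T_1$ and has codimension at most one in $H^0(K^3)$. So it is enough to show that it does not contain $\theta|_C$.

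Suppose that $\theta|_C=P_0\alpha+Q_0\beta$ with $P_0,Q_0\in H^0(K^2)$. Then
$$\eta:=\frac{Q|_C-Q_0}{\alpha}=-\frac{P|_C-P_0}{\beta}$$
is a meromorphic $1$-form on $C$. It is holomorphic away from $p$ and $q$, because $\alpha$ and $\beta$ have no common zero.

At $p$, the function $x$ is a local coordinate on $C$, with $y=O(x^2)$ and $h_y=x+O(x^2)$. By (2) and (3), the first expression for $\eta$ gives
$$\eta=\frac{Q\,dx}{h_y^2}+\text{holomorphic}=\frac{dx}{x}+\text{holomorphic}.$$
At $q$, the function $y$ is a local coordinate, with $x=O(y^2)$ and $h_x=y+O(y^2)$. The second expression gives
$$\eta=-\frac{P\,dy}{h_x^2}+\text{holomorphic}=\frac{dy}{y}+\text{holomorphic}.$$
The residues of $\eta$ add up to $2$, contradicting the residue theorem. ∎

## 4. A vanishing lemma

On $X=A\times A$ consider the three surfaces
$$Z_0=\Delta_A,\qquad Z_1=\{0\}\times A,\qquad Z_2=A\times\{0\}.$$
Put $M=L\boxtimes L$ and
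$$\mathcal J_j=I_{Z_0}^{\,j}\cap I_{Z_1}\cap I_{Z_2}.$$

**Lemma 4.** $H^1(X,\mathcal J_{k+1}\otimes M)=0$.

*Proof.* The surface $Z_i$ is the fibre over $0$ of the smooth map $r_i:X\to A$, where
$$r_0(a,b)=a-b,\qquad r_1(a,b)=a,\qquad r_2(a,b)=b.$$
Any two of the $Z_i$ meet only at $o=(0,0)$, and they meet transversally there. Let $f:Y\to X$ be obtained by blowing up $o$ and then the three strict transforms, which are smooth and disjoint. Then $I_{Z_i}\mathcal O_Y=\mathcal O_Y(-D_i)$ for an effective divisor $D_i$. By the universal property of blowing up, $r_if$ lifts to a morphism $\tilde r_i:Y\to S=\operatorname{Bl}_0A$ with $\tilde r_i^*E=D_i$.

Put $s=2k+6$ and $L_i=(r_if)^*L$. By Lemma 2, the divisors
$$H_i=L_i-sD_i=\tilde r_i^*(\pi^*L-sE)$$
are nef. Moreover $H_1+H_2$ is big, because $(\tilde r_1,\tilde r_2):Y\to S\times S$ is birational.

Let $L_+$ be the pull-back of $L$ to $Y$ by the sum map $(a,b)\mapsto a+b$. It is nef. The parallelogram law for the Hermitian form $c_1(L)$ says that $L_0+L_+\equiv2(L_1+L_2)$. Therefore the divisor
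$$N=L_1+L_2-(k+2)D_0-2D_1-2D_2$$
satisfies
$$sN\equiv(k+2)(H_0+L_+)+2(H_1+H_2).$$
So $N$ is nef and big. By (KV), the torsion-free sheaf $\mathcal G=f_*\mathcal O_Y(K_Y+N)$ has $H^1(X,\mathcal G)=0$.

Over $X\setminus\{o\}$, the map $f$ is the blow-up of three disjoint smooth surfaces. There $K_Y=D_0+D_1+D_2$, so
$$K_Y+N=f^*M-(k+1)D_0-D_1-D_2.$$
Thus $\mathcal G$ agrees with $\mathcal J_{k+1}\otimes M$ away from $o$.

A section of $\mathcal G$ near $o$ therefore gives a section of $M$ on a punctured neighbourhood of $o$, which extends across $o$ by Hartogs's theorem. The extension lies in $\mathcal J_{k+1}\otimes M$, since vanishing to a given order along the smooth surface $Z_i$ can be tested on $Z_i\setminus\{o\}$. We obtain an injection $\mathcal G\hookrightarrow\mathcal J_{k+1}\otimes M$ whose cokernel is supported at $o$. That cokernel has no $H^1$, and the lemma follows. ∎

## 5. Proof of Theorem 1

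**Part 1.** Existence and the genus were established in Section 2. The hypothesis on $g$ remains true when $k$ is decreased, so it suffices to show that $\gamma_C^k$ is surjective.

Taking the term of order $k$ along the diagonal defines the *symbol map*
$$\mathcal J_k\longrightarrow I_{Z_0}^k/I_{Z_0}^{k+1}=\operatorname{Sym}^kV\otimes\mathcal O_A .$$
Its kernel is $\mathcal J_{k+1}$. Let $\mathcal F$ be its image. By Lemma 4, every global section of $\mathcal F\otimes L^2$ is the symbol of a global section of $\mathcal J_k\otimes M$.

We check that $T_k\subset H^0(\mathcal F\otimes L^2)$. Away from $0$, the sheaf $\mathcal F$ is all of $\operatorname{Sym}^kV\otimes\mathcal O_A$. Near $o$, use coordinates $(x,y,x',y')$ on $X$. Let $\phi,\psi$ be germs in $\mathfrak m$, and let $R_j$ denote any binary form of degree $j$. The following functions lie in $\mathcal J_k$ and have the indicated symbols:
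$$\begin{aligned}
\phi(x,y)\,\psi(x',y')\,R_k(x'-x,\,y'-y)&\ \longmapsto\ \phi\psi\,R_k(dx,dy),\\
(xy'-yx')\,R_{k-1}(x'-x,\,y'-y)&\ \longmapsto\ (x\,dy-y\,dx)\,R_{k-1}(dx,dy).
\end{aligned}$$
The second line applies for $k\geq 1$, and uses $xy'-yx'=x(y'-y)-y(x'-x)$. So the stalk of $\mathcal F$ at $0$ contains $\operatorname{Sym}^kV\otimes\mathfrak m^2$ and $\operatorname{Sym}^{k-1}V\cdot(x\,dy-y\,dx)$. By (3), this gives $T_k\subset H^0(\mathcal F\otimes L^2)$.

Now let $\tau\in H^0(K^{k+2})$. By Proposition 3, $\tau=\sigma|_C$ for some $\sigma\in T_k$. Choose $F\in H^0(X,\mathcal J_k\otimes M)$ with symbol $\sigma$, and let $F_C=(\nu\times\nu)^*F$.

Since $F$ vanishes on $Z_1$ and $Z_2$, its pull-back $F_C$ vanishes on $\{p,q\}\times C$ and on $C\times\{p,q\}$. Hence $F_C$ is a holomorphic section of
$$\nu^*L(-p-q)\boxtimes\nu^*L(-p-q)=K\boxtimes K.$$
It vanishes to order at least $k$ along $\Delta_C$. Away from $p$ and $q$ we have $K=\nu^*L$, and taking symbols commutes with pull-back. So $\gamma_C^k(F_C)=\sigma|_C=\tau$ away from $p$ and $q$, and therefore everywhere. Thus $\gamma_C^k$ is surjective.

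**Part 2.** For any smooth curve $B$ of genus $g$, put
$$W_j(B)=H^0\big(B\times B,(K_B\boxtimes K_B)(-j\Delta_B)\big).$$
Then $\dim W_0(B)=g^2$ and $W_{j+1}(B)=\ker\gamma_B^j$. The target of $\gamma^j_B$ has dimension $(2j+3)(g-1)$. Hence
$$\dim W_{k+1}(B)\ \ge\ g^2-\sum_{j=0}^k(2j+3)(g-1),$$
with equality exactly when $\gamma_B^0,\dots,\gamma_B^k$ are all surjective. The left side is upper semicontinuous in families of smooth curves, so equality is an open condition. It holds for the curve $C$ of Part 1. Since $\mathcal M_g$ is irreducible, it holds for a general curve of genus $g$. ∎

**Remark.** The last count shows that $\gamma^0,\dots,\gamma^k$ can all be surjective only if $g^2\ge(k+1)(k+3)(g-1)$. So the bound in Theorem 1 is asymptotically within a factor of two of the best possible.
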